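# Weighted Online Matching with Preemption: The Exact Fractional Ratio and a 3.765-Competitive Algorithm

Claude

*Autonomous unpublished manuscript*

## Abstract

Weighted edges arrive one at a time, and an algorithm must maintain a matching. It may discard edges but can never recover a rejected or discarded one. This problem underlies online coalition formation with dissolution. Its optimal randomized competitive ratio was known to lie between 2 and 5.356, and the upper bound dates from 2013.

We prove that the optimal ratio of the fractional problem is exactly $2.678\ldots$, the root greater than 1 of $c=1+\ln(2c)$. We also determine it for hypergraphs of every rank. The lower bound applies to randomized integral algorithms, so the weighted problem is strictly harder than the unweighted one. For integral matchings in general graphs we give a randomized 3.765-competitive algorithm. It yields a 7.53-competitive algorithm for online fractional hedonic games with free dissolution, where the optimal deterministic ratio is $11.65\ldots$.

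## 1. Introduction

Bullinger, Romen and Schlenga [BRS] showed that the optimal deterministic algorithm for online fractional hedonic games with free dissolution is a preemptive matching algorithm. The power of randomization in their model therefore leads to an older question: what is the best competitive ratio for weighted online matching with preemption?

Jiang and Zhang [JZ] list this as one of the two main open questions on edge arrivals with free disposal. The other, for unweighted graphs, was settled in 2026 by Assadi, Jiang and Xiang [AJX].

### Model

Edges $e$ with weights $w_e>0$ arrive in an order fixed by an oblivious adversary. A *fractional* algorithm maintains $x\ge0$ with $\sum_{e\ni v}x_e\le1$ for every vertex $v$. It chooses $x_e$ when $e$ arrives and may only decrease it afterwards. An *integral* algorithm keeps $x_e\in\{0,1\}$.

Let $\mathrm{ALG}$ be the final value of $\sum_e w_ex_e$, and let $\mathrm{OPT}$ be the maximum weight of a matching. An algorithm is *$r$-competitive* if $\mathrm{OPT}\le r\,\mathbb E[\mathrm{ALG}]$ on every input. The same definitions apply to hypergraphs of rank $k$, whose edges have at most $k$ vertices.

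### Previous results

- The optimal deterministic integral ratio on graphs is $3+2\sqrt2\approx5.828$ (McGregor [M], Badanidiyuru Varadaraja [V]).
- The best randomized ratio was 5.356, due to Epstein, Levin, Segev and Weimann [ELSW]. I know of no better bound for fractional algorithms.
- The best randomized lower bounds came from unweighted graphs. After work including [ELSW, KS], the tight unweighted bound of 2 was proved in [AJX].
- For rank $k$, the fractional ratio was known asymptotically to be $(1+o(1))\ln k$ (Tröbst and Udwani [TU]).

### New results

For $k\ge2$, let $c_k$ be the unique solution $c>1$ of
$$\exp(c-1)=kc. \tag{1}$$
Thus $c_2=2.6783\ldots$ and $c_3=3.289\ldots$.

**Theorem 1.** For every $k\ge2$, the optimal competitive ratio of fractional weighted preemptive matching in rank $k$ is exactly $c_k$. A deterministic algorithm attains it. No randomized algorithm, fractional or integral, does better. For $k=2$ the lower bound holds on simple bipartite graphs.

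**Theorem 2.** On simple graphs, not necessarily bipartite, there is a randomized integral algorithm with competitive ratio
$$\rho=\frac{6}{2-3\exp(-2)}=3.7641\ldots.$$
Ratio 3.765 is achievable in polynomial time.

| Problem | Previously | This paper |
|---|---|---|
| Fractional, graphs | at most 5.356 | exactly $2.678\ldots$ |
| Fractional, rank $k$ | $(1+o(1))\ln k$ | exactly $c_k$ |
| Randomized integral, graphs | between 2 and 5.356 | between 2.678 and 3.765 |

The exact randomized integral ratio remains open. With large vertex capacities, however, the optimal integral ratio tends to $c_k$ (Corollary 5). Corollary 6 gives the application to hedonic games.

Theorem 1 also separates two models. On unweighted graphs, preemptive algorithms and single-pass semi-streaming algorithms have the same optimal ratio of 2 [AJX]. With weights, semi-streaming algorithms still achieve $2+\varepsilon$ [PS], whereas preemptive algorithms cannot.

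### Origins of the ideas

Our potentials follow the exponential prices of Feldman et al. [FKMMP], written one weight level at a time as in [DHKMY, FHTZ]. Random sender and receiver roles appear, in a different form, in online correlated selection [FHTZ].

The lower bound takes from [AJX] the idea of letting mirrored random walks decide the futures of an edge's endpoints while the useful edges stay hidden. Here the record values of the walks become the weights, and the analysis uses a martingale of Azéma–Yor type. The constant in (1) also occurs in the randomized buyback problem with cancellation factor $k-1$ [AK].

The proofs of both theorems are self-contained. Both algorithms use weak duality: if $y\ge0$ and $\sum_{v\in e}y_v\ge w_e$ for every edge, then $\mathrm{OPT}\le\sum_v y_v$. Their guarantees therefore also hold against the fractional optimum.

## 2. The optimal fractional algorithm

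Write $c=c_k$ and $\lambda=c-1$. By adding private dummy vertices, assume that every edge has exactly $k$ vertices.

### From masses to a matching

Each edge receives a permanent *mass* $t_e\in[0,1]$ on arrival. Each vertex $v$ orders its edges by decreasing weight, with ties broken in favor of earlier edges. It allocates its unit capacity in this order:
$$s_{v,e}=\min\Big\{t_e,\ \Big(1-\sum_{f\text{ ahead of }e\text{ at }v}t_f\Big)^+\Big\}.$$
The algorithm holds $x_e=\min_{v\in e}s_{v,e}$. This is feasible, and $x_e$ never increases after $e$ has been processed.

For $z\ge0$ define
$$p_v(z)=\min\Big\{1,\sum_{e\ni v:\ w_e>z}t_e\Big\},\qquad A_v=\int_0^\infty p_v(z)\,dz=\sum_{e\ni v}w_es_{v,e}.$$
Since $x_e\ge t_e-\sum_{v\in e}(t_e-s_{v,e})$, we have
$$\mathrm{ALG}\ \ge\ L:=\sum_vA_v-(k-1)\sum_e t_ew_e. \tag{2}$$

### Choosing the masses

Define
$$G(p)=\frac{\exp(\lambda p)-1}{k\lambda},\qquad y_v=\int_0^\infty G(p_v(z))\,dz.$$
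Then $G'=1/k+\lambda G$, and $G'(1)=c$ by (1).

When an edge $e$ of weight $w$ arrives, **raise $t_e$ continuously from 0 as long as $Y:=\sum_{v\in e}y_v$ is less than $w$.**

The process stops before $t_e=1$, because $kG(1)=(kc-1)/(c-1)>1$. No $y_v$ ever decreases, so the final $y$ is dual feasible.

### Analysis

Let a dot denote the right derivative with respect to $t_e$. Only levels $z<w$ change. For such a level and $v\in e$, the value $p=p_v(z)$ satisfies
$$G'(p)\dot p+c(1-\dot p)=1/k+\lambda G(p).$$
Indeed, either $\dot p=1$, or $p=1$ and $\dot p=0$. Integrating over $z<w$ gives
$$\dot y_v+c(w-\dot A_v)\le w/k+\lambda y_v.$$
Sum over $v\in e$ and use $\sum_{v\in e}(w-\dot A_v)=w-\dot L$. This gives
$$\dot Y-c\dot L\ \le\ \lambda(Y-w). \tag{3}$$
The right side is nonpositive whenever the algorithm raises $t_e$. Hence
$$\mathrm{OPT}\le\sum_vy_v\le cL\le c\,\mathrm{ALG},$$
which is the upper bound in Theorem 1.

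## 3. The lower bound

Every vertex follows a hidden random walk. Whenever its walk reaches a new maximum $w$, the vertex receives many edges of weight $w$. On one of these edges, the endpoints will move together, which makes the edge useful to the optimum. On all the others, the endpoints will play a fair zero-sum game against each other. The algorithm cannot tell the two kinds apart when they arrive.

### 3.1 Properties of the random input

Fix $T\ge2$ and put $d=T^2$. Let $\Sigma$ be $\{-1,1\}$ or $\{-1,0,1\}$. Choose $I_1,\dots,I_T\in[d]$ and $\omega_1,\dots,\omega_T\in\Sigma$ uniformly and independently. Let $\mathcal F_s$ be generated by $(I_r,\omega_r)_{r\le s}$.

Each vertex $v$ of a finite set $V$ has steps $\xi_v(1),\dots,\xi_v(T)\in\Sigma$. Its walk $X_v$ starts at $X_v(0)=1$ and follows these steps until it hits 0, where it stays. Put $M_v(s)=\max_{r\le s}X_v(r)$. We say that $v$ has a *record* at time $s$ if $s=0$ or $M_v(s)>M_v(s-1)$. At a record, $X_v(s)=M_v(s)$.

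The edges arrive in rounds $t=1,\dots,T$. We need three properties.

**(P1)** The step $\xi_v(s)$ is $\mathcal F_s$-measurable. Conditional on $\mathcal F_{s-1}$ and $I_s$, it is uniform on $\Sigma$.

**(P2)** Round $t$ consists of matchings $E_{t,1},\dots,E_{t,d}$. These matchings and the order of their edges are determined by $\mathcal F_{t-1}$. Each matching partitions the vertices that have a record at time $t-1$ into $k$-sets. All vertices of an edge have the same position at time $t-1$, and this position is the edge's weight.

**(P3)** Call the edges of $E_{t,I_t}$ *good* and the other edges of round $t$ *bad*. The vertices of a good edge have identical walks from time $t-1$ on. For a bad edge $e$ and every $s\ge t-1$, either $\sum_{v\in e}X_v(s)=kw_e$, or at most one vertex of $e$ has $X_v(s)>0$.

### 3.2 Construction for graphs

Take $\Sigma=\{-1,1\}$ and $V=\{-1,1\}^{T\times d}$. Define
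$$\xi_v(s)=\omega_s\prod_{r\le s}\ \prod_{j\ne I_r}v_{r,j}.$$
The matching $E_{t,j}$ joins each vertex that has a record at time $t-1$ to the vertex obtained by flipping its entry $(t,j)$.

The factor $\omega_s$ gives (P1). The walk up to time $t-1$ depends only on $\mathcal F_{t-1}$ and the first $t-1$ rows of $v$, which gives (P2).

If $j=I_t$, flipping entry $(t,j)$ changes no step. Otherwise it negates every step from time $t$ on, so the sum of the two walks is constant until one of them hits 0. This gives (P3).

The graph is a subgraph of a hypercube, so it is simple and bipartite. The construction for $k\ge3$ is in Section 3.4.

### 3.3 Analysis

By (P1), all walks have the same law. Each is a martingale, so $\mathbb E X_v(T)=1$ and $\Pr[M_v(T)\ge m]\le1/m$.

Put $\mu_T=\mathbb E M_v(T-1)$. With unlimited time, the walk reaches $m$ before 0 with probability exactly $1/m$. Since the harmonic series diverges, $\mu_T\to\infty$ as $T\to\infty$.

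**Lemma 3.** Under (P1)–(P3), every fractional algorithm satisfies
$$\mathbb E[\mathrm{OPT}]\ge\frac{|V|}{k}\,\mu_T,\qquad \mathbb E[\mathrm{ALG}]\le\frac{|V|}{k}\Big(\frac{\mu_T}{c_k}+3\Big).$$

An $r$-competitive algorithm must therefore satisfy $\mu_T\le r(\mu_T/c_k+3)$. Letting $T\to\infty$ gives $r\ge c_k$, the lower bound in Theorem 1.

*Proof.* Write $c=c_k$.

**The optimum.** Let $\tau(v)$ be the last record time of $v$ in $\{0,\dots,T-1\}$. Select the good edge containing $v$ in round $\tau(v)+1$. By (P2) and (P3), all vertices of this edge have the same value of $\tau$, so they all select it. Its weight is $M_v(T-1)$. The selected edges thus form a perfect matching of weight $\frac1k\sum_vM_v(T-1)$.

**Good edges held by the algorithm.** By conditioning on its coins, assume that the algorithm is deterministic. Let $x_e(s)$ be its value on $e$ after round $s$. This is determined by $\mathcal F_{s-1}$.

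After round $t$, the edges of that round contribute at most $T|V|/k$ to the objective, because all weights are at most $T$. Their values at that moment are independent of $I_t$, and can only decrease later. Hence the good edges of all rounds contribute at most
$$T\cdot\frac1d\cdot\frac{T|V|}{k}=\frac{|V|}{k} \tag{4}$$
to $\mathbb E[\mathrm{ALG}]$.

**A potential for bad edges.** Let $e$ be a bad edge of round $t$ and weight $w$. For $m\ge w$ and $s\ge t-1$, put
$$\psi_w(m)=\frac{c-\ln(m/w)}{kc},\qquad D_e(s)=\sum_{v\in e}X_v(s)\,\psi_w(M_v(s)).$$
We have $\psi_w\le1/k$ and $D_e(t-1)=w$. We claim that
$$D_e(s)\le w\qquad\text{for all }s\ge t-1. \tag{5}$$

If the positions sum to $kw$, this follows from $\psi_w\le1/k$. Otherwise at most one position is positive. Since $0\le X_v\le M_v$, it then suffices to show $m\psi_w(m)\le w$. The function $r\mapsto r(c-\ln r)$ has maximum $\exp(c-1)$, which equals $kc$ by (1). Taking $r=m/w$ proves (5).

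For $s\ge1$ define the *price*
$$\pi_v(s)=\begin{cases}\dfrac{m}{kc}\ln\dfrac{m}{m-1}&\text{if $v$ has a record at time $s$, with value $m$,}\\[2mm]0&\text{otherwise.}\end{cases}$$
Prices are nonnegative and do not depend on the edge. Writing $\Delta X_v(s)=X_v(s)-X_v(s-1)$, we have
$$D_e(s-1)-D_e(s)=\sum_{v\in e}\Big[\pi_v(s)-\psi_w(M_v(s-1))\,\Delta X_v(s)\Big]. \tag{6}$$

**Charging bad edges to prices.** Put $N(s)=w-D_e(s)$. Then $N(t-1)=0$, and $N\ge0$ by (5). Since $x_e(t)\ge\dots\ge x_e(T)$, summation by parts gives
$$\sum_{s=t}^Tx_e(s)\big(N(s)-N(s-1)\big)=x_e(T)N(T)+\sum_{s=t}^{T-1}\big(x_e(s)-x_e(s+1)\big)N(s)\ \ge\ x_e(T)N(T).$$
Combining this with (6) and $\psi_w\le1/k$, we obtain
$$w\,x_e(T)\le x_e(T)\sum_{v\in e}\frac{X_v(T)}k+\sum_{s=t}^Tx_e(s)\sum_{v\in e}\Big[\pi_v(s)-\psi_w(M_v(s-1))\,\Delta X_v(s)\Big].$$

Sum this over all bad edges. The total coefficient of $\Delta X_v(s)$ is determined by $\mathcal F_{s-1}$ and $I_s$, so these terms have expectation zero by (P1). For the other terms, use $\sum_{e\ni v}x_e(s)\le1$. The expected contribution of bad edges is therefore at most
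$$\sum_{v\in V}\Big(\frac1k+\mathbb E\sum_{s=1}^T\pi_v(s)\Big). \tag{7}$$

Finally, $m\ln\frac m{m-1}\le1+\frac1{m-1}$, so
$$
\begin{aligned}
kc\;\mathbb E\sum_s\pi_v(s)&\le\sum_{m\ge2}\Pr[M_v(T)\ge m]\Big(1+\frac1{m-1}\Big)\\
&\le\mathbb E M_v(T)-1+\sum_{m\ge2}\frac1{m(m-1)}\ \le\ \mu_T+1.
\end{aligned}
$$
Adding (4) and (7) proves the lemma. ∎

### 3.4 Construction for every rank

Take $\Sigma=\{-1,0,1\}$ and $\Omega=\Sigma^T$. Call a permutation of $\Omega$ *causal* if, for every $s$, two sequences agree in their first $s$ coordinates exactly when their images do.

Let $\Gamma_t$ be the group of causal permutations that leave the first $t-1$ coordinates of every sequence unchanged. If $h\in\Gamma_t$ and $g$ is causal, then $g^{-1}hg\in\Gamma_t$.

**A zero-sum coupling.** For a round $t$ and a positive integer $w$, we define $h_1,\dots,h_k\in\Gamma_t$. Given $\eta\in\Omega$, start $k$ walks at position $w$ at time $t-1$, each absorbed at 0. At time $s\ge t$, if at least two walks are positive, split the positive walks into pairs and triples by a fixed rule. Assign steps as follows.

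- A pair receives $\eta_s$ and $-\eta_s$.
- A triple receives $\eta_s,\eta_s+1,\eta_s+2$, reduced modulo 3 into $\Sigma$.
- Every other walk receives $\eta_s$, which it ignores if it is absorbed.

The positions sum to $kw$ until at most one is positive.

Let $h_i(\eta)$ consist of $\eta_1,\dots,\eta_{t-1}$ followed by the steps assigned to walk $i$. Given $\eta_1,\dots,\eta_{s-1}$, coordinate $s$ of $h_i(\eta)$ is a bijective function of $\eta_s$. Hence $h_i\in\Gamma_t$.

**Vertices.** A vertex is a pair $(i,\gamma)$, where $i\in[k]$ and $\gamma$ is a $T\times d$ array with entries $\gamma_{t,j}\in\Gamma_t$. Put
$$g_t(\gamma)=\gamma_{1,I_1}\circ\dots\circ\gamma_{t,I_t},$$
with $g_0$ the identity. The step sequence of $(i,\gamma)$ is $g_T(\gamma)(\omega)$.

The first $s$ steps are the first $s$ coordinates of $g_s(\gamma)(\omega)$. They depend only on $\mathcal F_s$ and the first $s$ rows of $\gamma$. Given $\mathcal F_{s-1}$ and $I_s$, step $s$ is a bijective function of $\omega_s$. This proves (P1).

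**Edges.** Suppose the walk of $\gamma$ has a record of value $w$ at time $t-1$. Let $g=g_{t-1}(\gamma)$, and take the maps $h_i$ for $(t,w)$. For $j\in[d]$, obtain $\gamma^i$ from $\gamma$ by replacing $\gamma_{t,l}$ with $g^{-1}h_i\,g\,\gamma_{t,l}$ for every $l\ne j$. Put the edge $\{(i,\gamma^i):i\in[k]\}$ into $E_{t,j}$.

Both $g$ and $w$ depend only on $\mathcal F_{t-1}$ and the first $t-1$ rows. So each map $\gamma\mapsto\gamma^i$ permutes the arrays that share those rows. This proves (P2).

If $j=I_t$, then $g_T(\gamma^i)=g_T(\gamma)$ for all $i$. Otherwise $g_T(\gamma^i)=h_i\circ g_T(\gamma)$, so the $k$ walks follow the zero-sum coupling. This proves (P3) and completes the proof of Theorem 1. ∎

## 4. A randomized integral algorithm

An integral algorithm would like to replace edges at moments that suit both endpoints, but coordinating the endpoints creates correlations that spread through the graph. We instead let one endpoint, the sender, decide alone. The other endpoint then sees independent proposals.

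Roles are random, so each edge is usable with probability only $1/2$. Lemma 4 shows that we can compensate by giving usable edges more mass.

### 4.1 Marking edges

The algorithm *marks* some edges on arrival. It holds an edge as long as that edge is the heaviest marked edge at both endpoints, with ties broken in favor of earlier edges. This is a valid preemptive algorithm.

Let $m_v$ be the largest marked weight at $v$, or 0 if there is none. The sum $\sum_vm_v$ counts each held edge twice and every other marked edge at most once. Hence
$$\mathrm{ALG}\ge\sum_vm_v-\sum_{e\text{ marked}}w_e. \tag{8}$$

Each vertex independently becomes a *sender* or a *receiver*, with probability $1/2$ each. Let $\sigma$ denote these roles. An edge is *active* if its endpoints have different roles.

Each edge gets a mass $t_e\in[0,1]$, specified in Section 4.2. **The masses depend only on the input so far, and not on any random choices.**

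Each sender $u$ draws an independent uniform point $U_u\in[0,1)$. It also keeps a step function $H_u$ on $[0,1)$, initially zero. When an active edge $e$ with sender $u$ arrives:

1. Choose a set $J_e\subseteq[0,1)$ of measure $t_e$ on which $H_u$ is smallest, breaking ties from left to right.
2. Mark $e$ if $U_u\in J_e$.
3. Replace $H_u$ by $\max\{H_u,w_e\}$ on $J_e$, whether or not $e$ was marked.

In this section, let $p_v(z)=\Pr[m_v>z\mid\sigma]$. With $e$ ranging over the active edges at $v$ of weight greater than $z$,
$$p_v(z)=\begin{cases}\min\{1,\sum_et_e\}&\text{if $v$ is a sender,}\\ 1-\prod_e(1-t_e)&\text{if $v$ is a receiver.}\end{cases} \tag{9}$$

For a sender, $m_v=H_v(U_v)$, and $H_v$ is determined by $\sigma$. An update with $w_e>z$ increases the measure of $\{H_v>z\}$ by $t_e$, up to the cap of 1. Other updates leave this set unchanged.

For a receiver, the active edges have distinct senders because the graph is simple. Their marks are therefore independent given $\sigma$. This proves (9).

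By (8),
$$\mathbb E[\mathrm{ALG}\mid\sigma]\ \ge\ L:=\sum_v\int_0^\infty p_v(z)\,dz-\sum_{e\text{ active}}t_ew_e. \tag{10}$$

### 4.2 Choosing the masses

Put $\alpha=\rho\exp(-2)$ and $\beta=\rho/3$. The definition of $\rho$ says that $\alpha+\beta+2=\rho$, or equivalently $\alpha/2=\beta-1$. For $p\in[0,1]$ define
$$S(p)=\frac\alpha2\big(\exp(2p)-1\big).$$
Then $S'=\alpha+2S$ and $S'(1)=\rho$. Define dual variables, which are functions of $\sigma$, by
$$y_v=\begin{cases}\int_0^\infty S(p_v(z))\,dz&\text{if $v$ is a sender,}\\ \int_0^\infty\beta\,p_v(z)\,dz&\text{if $v$ is a receiver.}\end{cases}$$

When an edge $e=uv$ of weight $w$ arrives, let $\Phi(t)$ be the value that $\mathbb E_\sigma[y_u+y_v]$ would have after giving $e$ mass $t$. The function $\Phi$ is continuous and nondecreasing, and
$$\Phi(1)\ge\tfrac12\big(S(1)+\beta\big)w>w,$$
because $S(1)>1.6$ and $\beta>1.2$.

**If $\Phi(0)\ge w$, set $t_e=0$. Otherwise let $t_e$ be the least $t$ with $\Phi(t)=w$.**

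No $y_v$ ever decreases, so the final vector $(\mathbb E y_v)_v$ is dual feasible. It remains to prove $\sum_v\mathbb E y_v\le\rho\,\mathbb E L$.

### 4.3 An inequality for one weight level

**Lemma 4.** Let $p,q,t\in[0,1]$. Put $p_1=\min\{1,p+t\}$ and $q_1=q+t(1-q)$. Put $F_0=S(p)+\beta q$ and $F_1=S(p_1)+\beta q_1$. Then
$$F_1-F_0-\rho\big[(p_1-p)+(q_1-q)-t\big]\ \le\ t(F_0+F_1-2)+t^2(F_0-1). \tag{11}$$

*Proof.* Let $Q=\int_0^tS(\min\{1,p+s\})\,ds$. From $S'=\alpha+2S$ and $\rho=\alpha+2S(1)$ we get
$$S(p_1)-S(p)+\rho\big[t-(p_1-p)\big]=\alpha t+2Q.$$
From $\rho=3\beta$ we get
$$\beta(q_1-q)+\rho\big[t-(q_1-q)\big]=\beta t+2\beta tq.$$
Add these two identities and subtract $\rho t$. The left side of (11) equals $2Q+2\beta tq-2t$. Expanding the right side shows that (11) is equivalent to
$$2Q\le t\big(S(p)+S(p_1)\big)+t^2\big(S(p)+\beta-1\big). \tag{12}$$
Note that $S(p)+\beta-1=\frac\alpha2\exp(2p)>0$.

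If $p+t\le1$, then (12) follows from the convexity of $S$.

Otherwise let $a=1-p$, so that $0\le a<t\le1$. Convexity on $[p,1]$ gives
$$2Q\le a\big(S(p)+S(1)\big)+2(t-a)S(1)=t\big(S(p)+S(1)\big)+(t-a)\big(S(1)-S(p)\big).$$
Since $S(1)-S(p)=\frac\alpha2\exp(2p)\,(\exp(2a)-1)$, it suffices to prove
$$(t-a)\big(\exp(2a)-1\big)\le t^2.$$

If $a\le1/2$, then $\exp(2a)-1\le4a$ by convexity, and $4a(t-a)\le t^2$.

If $a>1/2$, then $(t-a)/t^2$ is increasing for $t\in[a,1]$. So it suffices to show that $f(a)=(1-a)(\exp(2a)-1)$ is at most 1. With $\mathrm e=\exp(1)$, we have $f(1/2)=(\mathrm e-1)/2$ and $f'(1/2)=1$. On $[1/2,1]$ we also have $f''(a)=-4a\exp(2a)\le-2\mathrm e$. Therefore
$$f(a)\le\frac{\mathrm e-1}2+\Big(a-\frac12\Big)-\mathrm e\Big(a-\frac12\Big)^2\le\frac{\mathrm e-1}2+\frac1{4\mathrm e}<1.\qquad∎$$

### 4.4 Proof of Theorem 2

Consider the arrival of $e=uv$ with weight $w$ and mass $t>0$. Then $\Phi(0)\le\Phi(t)\le w$. Let $Y$ be the value of $y_u+y_v$ before the arrival, and let $\Delta Y$ and $\Delta L$ be the resulting changes. Both changes are zero if $e$ is inactive.

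If $e$ is active, apply Lemma 4 at each level $z<w$, with $p$ the sender's value and $q$ the receiver's value in (9). Integrating, and using $\int_0^wF_0\,dz\le Y$, gives
$$\Delta Y-\rho\,\Delta L\le t(2Y+\Delta Y-2w)+t^2(Y-w). \tag{13}$$

By (9), the value of $y_u$ before the arrival depends only on the roles of $u$ and its earlier neighbors. These do not include $v$, because the graph is simple. So $y_u$ is independent of the event that $e$ is active, and the same holds for $y_v$. Consequently,
$$\mathbb E[Y\mid e\text{ active}]=\Phi(0).$$
Since $e$ is active with probability $1/2$, we also have
$$\mathbb E[\Delta Y\mid e\text{ active}]=2\big(\Phi(t)-\Phi(0)\big).$$
Taking conditional expectations in (13) yields
$$\mathbb E[\Delta Y-\rho\,\Delta L\mid e\text{ active}]\le2t\big(\Phi(t)-w\big)+t^2\big(\Phi(0)-w\big)\le0.$$
Summing over all arrivals and using (10),
$$\mathrm{OPT}\le\sum_v\mathbb E y_v\le\rho\,\mathbb E L\le\rho\,\mathbb E[\mathrm{ALG}].$$

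**Running time.** Fix $K=10^5$. Let $t_e$ instead be the largest multiple of $1/K$ in $[0,1]$ with $\Phi(t_e)\le w_e$, or 0 if there is none.

The proof of $\sum_v\mathbb E y_v\le\rho\,\mathbb E L$ used only that $\Phi(t_e)\le w_e$ whenever $t_e>0$, so it still applies. The function $\Phi$ has Lipschitz constant at most $(\rho+\beta)w_e/2<3w_e$. Hence $\Phi(t_e)\ge(1-3/K)w_e$, and the ratio is at most $\rho/(1-3/K)<3.7643$. This leaves room to evaluate $\Phi$ with fixed relative precision, rounding upwards.

To evaluate $\Phi$, only the distinct edge weights matter as levels. Given the role of a vertex, its edges are active independently with probability $1/2$. The receiver's expectation is therefore a product. The law of the sender's truncated sum is computed by dynamic programming over $K+1$ values. ∎

## 5. Two consequences

### Integral matching with large capacities

In preemptive $b$-matching, each edge is held entirely or not at all, and each vertex may lie in at most $b$ held edges. Parallel edges are allowed. The benchmark is the best offline $b$-matching.

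**Corollary 5.** Let $c=c_k$ and $b>kc(c-1)$. In rank $k$, there is a deterministic preemptive $b$-matching algorithm with ratio
$$\frac{c}{1-kc(c-1)/b}.$$
No randomized algorithm has ratio below $c$. In particular, the optimal ratio tends to $c_k$ as $b\to\infty$.

*Proof.* For the lower bound, present $b$ copies of each edge. A $b$-matching algorithm then defines a fractional algorithm with the same guarantee, where $x_e$ is the number of held copies divided by $b$. Apply Theorem 1.

For the upper bound, use the notation of Section 2. Let $Y_e$ be the value of $\sum_{v\in e}y_v$ just before $e$ arrives. Set $t_e=1/b$ if $Y_e<w_e$, and $t_e=0$ otherwise. Then $bx$ is an integral $b$-matching, and its weight is at least $bL$ by (2).

Put
$$z_e=\frac{(w_e-Y_e)^+}{b},\qquad D=\sum_vy_v+\sum_ez_e,\qquad W=\sum_et_ew_e.$$
Every edge satisfies $w_e\le\sum_{v\in e}y_v+bz_e$. So every $b$-matching has weight at most $bD$.

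Inequality (3) holds for any choice of masses. As the mass of $e$ grows from 0 to $t$, we have $Y\le Y_e+kcw_et$, because $G'\le c$. Integrating (3) and summing over edges gives
$$\sum_vy_v-cL\le-\lambda\sum_ez_e+\varepsilon W,\qquad\text{where }\varepsilon=\frac{\lambda kc}{2b}<\frac12.$$
Since $\lambda\ge1$, it follows that $D\le cL+\varepsilon W$.

Also $G(p)\ge p/k$, so $(k-1)W=\sum_vA_v-L\le kD-L$. Substituting,
$$(1-2\varepsilon)D\le\Big(c-\frac\varepsilon{k-1}\Big)L.$$
Thus $L\ge0$ and $(1-2\varepsilon)D\le cL$, as required. ∎

### Fractional hedonic games

In the model of [BRS], agents arrive one by one and reveal their mutual valuations with earlier agents. Valuations may be negative. Writing $w_{ij}=(v_i(j)+v_j(i))/2$, a coalition $C$ has welfare $\frac2{|C|}\sum_{\{i,j\}\subseteq C}w_{ij}$. Under *free dissolution*, the algorithm may dissolve one coalition into singletons before placing each new agent.

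In our convention, the optimal deterministic ratio is $6+4\sqrt2\approx11.66$ [BRS]. Using [ELSW] in the reduction below gives a randomized ratio of about 10.71.

**Corollary 6.** Online fractional hedonic games with free dissolution, arbitrary valuations and an oblivious adversarial arrival order admit a randomized algorithm with ratio $2\rho<7.53$.

*Proof.* When an agent arrives, feed its edges of positive weight, one by one, to a simulation of the algorithm of Theorem 2. The resulting graph is simple. Afterwards, the simulated matching contains at most one new edge, which joins the new agent to some agent $u$.

If there is such an edge, dissolve the coalition of $u$ and pair $u$ with the new agent. Otherwise leave the new agent alone. By induction, every edge of the simulated matching is a coalition. Every other coalition is a singleton or a pair of positive weight. The welfare is therefore at least the weight of the simulated matching.

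The optimal welfare is at most twice the maximum weight of a matching ([FKMZ]; see also [BRS, Theorem 4.1]). Theorem 2 completes the proof. ∎
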